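\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\E}{\mathsf E}
\newcommand{\bs}{\boldsymbol}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title{Adaptive estimation for marker-dependent counting processes
without chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Ga\"iffas and Guilloux estimate the intensity of a counting process
  with covariates by aggregating empirical risk minimizers. Their main
  theorem states that the result adapts both to anisotropic Besov
  smoothness and to a single-index structure. This note gives a short
  proof for the same estimator. The only probabilistic estimate needed
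  is an exponential moment bound for a fixed pair of functions. Summed
  over a dictionary, it controls the aggregate. Integrated over a convex
  sieve, it controls the empirical risk minimizer after one affine change
  of variables.

  \medskip\noindent
  \emph{Keywords.} Counting processes, Adaptive estimation, Empirical
  risk minimization, Exponential weights, Single-index model
\end{abstract}

\section{Introduction}

Ga\"iffas and Guilloux \cite{GG} carried two standard learning methods,
empirical risk minimization (ERM) and aggregation with exponential
weights, over to counting processes with $d$ covariates. Their paper
leads up to its Theorem~6, which extends its Theorem~5 and is the main
theorem considered here: one estimator converges at the rate
$n^{-2\bar s/(2\bar s+d+1)}$ over anisotropic Besov balls, and at the rate
$n^{-2\bar s/(2\bar s+2)}$ when the intensity has a single index. Their
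proof passes through Bernstein inequalities, generic chaining,
Talagrand's bracketing theorem, peeling, uniform coverings of
finite-dimensional balls and a deviation bound for likelihood ratios. The
closest other result is that of Comte, Ga\"iffas and Guilloux \cite{CGG},
for a penalized estimator. It also rests on chaining.

The proof below uses none of these tools. The main step is a bound of
order $D/n$ for the ERM over a convex set of dimension $D$. We integrate
a pointwise exponential inequality over the set, and then keep only the
part of the integral coming from a copy of the set shrunk by a factor $4$
towards the ERM. This costs a Jacobian $4^{-D}$, and the dimension enters
nowhere else. The bound does not require a correct model, so the
single-index case needs no change of measure.

In bounded regression, $D/n$ bounds are classically obtained from local
Rademacher complexities \cite[Section~5.1]{Kol}; see also \cite{LRS} for
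offset complexities and \cite{PZ} for bounded exp-concave losses. The
loss considered here is unbounded. Integration against a Gibbs measure
built on the true risk is the localization idea of Catoni \cite{Cat} and
Zhang \cite{Zha}. The nearest argument I know is that of Audibert and
Catoni \cite{AC}, who start from Lebesgue measure on a convex set and
obtain $D/n$ for a randomized estimator; they treat least squares itself
by PAC-Bayesian methods in \cite{AC2}. Shrinking a convex set towards its
best point is a device from online learning \cite{BK,HAK}. What this note
adds is the combination of these ideas into a direct bound for any
approximate ERM.

The oracle inequality \cite[Theorem~4]{GG} is proved in full on the way.
The chaining bounds for general classes \cite[Theorems~1 and~3]{GG} are
bypassed, and are not reproved. Two points of approximation theory need
more care than they receive in \cite{GG}. First, the sieves there are
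truncated in the uniform norm, while the approximation result applied to
them concerns linear spaces; Lemma~\ref{lem:approx} fills this gap.
Second, at one endpoint for wavelets, the order of the differences in the
Besov seminorm matters. The theorem is proved there with the right order,
and shown to fail with a higher one (Remark~\ref{rem:order}).

Section~\ref{sec:objects} states the exponential inequality,
Sections~\ref{sec:erm} and~\ref{sec:agg} its two consequences, and
Section~\ref{sec:adapt} the main theorem. The proofs are in
Section~\ref{sec:proofs}, with the auxiliary tools in the Appendix.

\subsection{The model}

On a filtered probability space satisfying the usual conditions, let
$X\in[0,1]^d$ be $\mathcal F_0$-measurable, let $Y$ be predictable with
values in $[0,1]$, and let $N$ be a counting process such that
\[
  M(t)=N(t)-\Lambda(t),\qquad \Lambda(t)=\int_0^t\alpha_0(u,X)Y(u)\,du,
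\]
is a martingale. The unknown intensity
$\alpha_0:[0,1]^{d+1}\to[0,\infty)$ is bounded. The sample $D_n$ consists
of $n$ independent copies $(X_i,N^i,Y^i)$, observed on $[0,1]$. Censored
survival times, Cox processes and transitions of Markov processes all fit
this model \cite{ABGK}.

\subsection{Some notations}

All functions and estimators are measurable. We write
$\norm{\cdot}_\infty$ for the uniform norm, $\norm{\cdot}_2$ for the
Lebesgue $L^2$ norm and $|\cdot|_q$ for the $\ell^q$ norm of a vector.
The letter $c$ denotes positive constants that do not depend on $n$ and
may change from line to line.

\section{Main constructions and objects}\label{sec:objects}

\subsection{An empirical risk}

The loss of a bounded function $\alpha$ on $[0,1]^{d+1}$ is
\[
  \ell_\alpha=\int_0^1\alpha(t,X)^2Y(t)\,dt-2\int_0^1\alpha(t,X)\,dN(t).
\]
It is convex in $\alpha$. Let $P\ell_\alpha$ be its mean and
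$P_n\ell_\alpha$ its average over $D_n$. Put
\[
  \langle\alpha,\beta\rangle=\E\int_0^1\alpha(t,X)\beta(t,X)Y(t)\,dt,
  \qquad \norm{\alpha}^2=\langle\alpha,\alpha\rangle .
\]
Integrals against $dM$ have mean zero, so
$P(\ell_\alpha-\ell_{\alpha_0})=\norm{\alpha-\alpha_0}^2$.

\subsection{An exponential inequality}

Fix $B\ge\max(1,\norm{\alpha_0}_\infty)$ and put $\kappa=50B^2$.

\begin{lemma}\label{lem:exp}
  If $\norm{\alpha}_\infty,\norm{\beta}_\infty\le B$ and $|u|\le1$, then
  \[
    \E\exp\Big(\frac n\kappa\big[u(P-P_n)(\ell_\alpha-\ell_\beta)
    -u^2\norm{\alpha-\beta}^2\big]\Big)\le1 .
  \]
\end{lemma}

\section{Empirical risk minimization}\label{sec:erm}

An estimator $\bar\alpha\in A$ is a \emph{$\rho$-ERM} over $A$ if
$P_n\ell_{\bar\alpha}\le\inf_{\alpha\in A}P_n\ell_\alpha+\rho$.

\begin{theorem}\label{thm:erm}
  Let $A$ be a convex set of functions bounded by $B$, contained in a
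  linear space of dimension $D$. Every $\rho$-ERM over $A$ satisfies
  \[
    \E\norm{\bar\alpha-\alpha_0}^2\le
    \inf_{\alpha\in A}\norm{\alpha-\alpha_0}^2+6\rho+\frac{45\kappa D}{n}.
  \]
  For $x>0$, the same bound with $D+x$ in place of $D$ holds for
  $\norm{\bar\alpha-\alpha_0}^2$ with probability at least $1-2e^{-x}$.
\end{theorem}

This takes the place of \cite[Corollary~2]{GG}. In contrast with that
result, it involves no index comparing the $L^2$ and uniform norms on the
sieve.

\section{Agnostic learning, aggregation}\label{sec:agg}

Given a finite dictionary $(\alpha_\lambda)_{\lambda\in\mathcal L}$ and a
temperature $T>0$, the aggregate with exponential weights is
\begin{equation}\label{eq:agg}
  \hat\alpha=\sum_\lambda\theta_\lambda\alpha_\lambda,\qquad
  \theta_\lambda=\frac{\exp(-nP_n\ell_{\alpha_\lambda}/T)}
  {\sum_{\lambda'}\exp(-nP_n\ell_{\alpha_{\lambda'}}/T)} .
\end{equation}
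The next statement is \cite[Theorem~4]{GG} with an explicit constant.

\begin{theorem}\label{thm:agg}
  If all $\alpha_\lambda$ are bounded by $B$, then for every
  $\epsilon>0$ and $n\ge1$,
  \[
    \E\norm{\hat\alpha-\alpha_0}^2\le(1+\epsilon)\Big[
    \min_\lambda\norm{\alpha_\lambda-\alpha_0}^2
    +\Big(T+\kappa\frac{1+\epsilon}{\epsilon}\Big)
    \frac{\log|\mathcal L|}{n}\Big].
  \]
\end{theorem}

\begin{remark}
  For bounded, Lipschitz, strongly convex losses and large $T$, the
  leading constant can be taken equal to one \cite{HRW}. That result does
  not cover the present loss or arbitrary temperatures.
\end{remark}

\section{Structure and smoothness adaptive estimation}\label{sec:adapt}

\begin{definition}[Estimator]\label{def:est}
  Take a finite nonempty collection of sieves and a sample of size $2n$,
  $n\ge2$. On the first half, compute a $(1/n)$-ERM over each sieve. On
  the second half, combine these estimators by \eqref{eq:agg}. Call the
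  result $\hat\alpha_n$.
\end{definition}

\subsection{The purely nonparametric setting}

\begin{definition}[Collection]\label{def:coll}
  Fix integers $l_1,\dots,l_p$. For $m\in\mathbb N^p$, let $V_m$ be the
  tensor product space on $[0,1]^p$ whose $i$th factor has resolution
  $2^{-m_i}$ and consists either of piecewise polynomials of degree at
  most $l_i$, or of the span of the wavelets of \cite{CDV} with $l_i$
  vanishing moments. The sieves are
  \[
    A_m=\{a\in V_m:\norm a_\infty\le b\},\qquad
    m\in\mathcal M_n^p=\{m:2^{m_i}\le n^{1/p}\text{ for all }i\}.
  \]
  For wavelets, $m_i$ starts at the coarsest level of the basis.
\end{definition}

Put $r_i=l_i+1$ for polynomials and $r_i=l_i$ for wavelets. For
$\bs s=(s_1,\dots,s_p)$, define $\bar s$ by $p/\bar s=\sum_i1/s_i$, and
define the seminorm of $B^{\bs s}_{2,\infty}$ by
\[
  |f|_{\bs s}=\sum_{i=1}^p\sup_{h>0}h^{-s_i}\norm{\Delta^{r_i}_{he_i}f}_2 .
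\]
Here $\Delta^r_{he_i}$ is the difference of order $r$ and step $h$ in the
$i$th variable, and its norm is taken over the set where it is defined.

\begin{assumption}\label{ass}
  $X$ has a bounded density $f_X$, and $\norm{\alpha_0}_\infty\le b$.
\end{assumption}

\begin{theorem}[{\cite[Theorem~5]{GG}}]\label{thm:np}
  Under Assumption~\ref{ass}, let $\hat\alpha_n$ be built on the sieves
  $A_m$, $m\in\mathcal M_n^{d+1}$. If $|\alpha_0|_{\bs s}<\infty$ and
  $(d+1)/2<s_i\le l_i$ for all $i$, then
  \[
    \E\norm{\hat\alpha_n-\alpha_0}^2\le c\,n^{-2\bar s/(2\bar s+d+1)} .
  \]
  For a given basis, $c$ depends only on $b$, $T$, $\bs s$, $d$,
  $\norm{f_X}_\infty$ and $|\alpha_0|_{\bs s}$.
\end{theorem}

\begin{remark}[Order of the differences]\label{rem:order}
  All orders larger than $s_i$ give equivalent Besov norms. The choice of
  $r_i$ is therefore immaterial, except for wavelets with $s_i=l_i$. If
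  the statement in \cite{GG} is read at that endpoint with differences of
  order larger than $l_i$, it is false: see
  Proposition~\ref{prop:counter}.
\end{remark}

\subsection{Dimension reduction, single-index}

Let $S_+=\{v\in\mathbb R^d:|v|_2=1,\ v_d\ge0\}$ and
$\Delta=(n\log n)^{-1/2}$. Let $S_\Delta\subset S_+$ be a $\Delta$-net
with at most $c\Delta^{-(d-1)}$ points. The bivariate sieves are defined
on $[0,1]^2$, so the marks $v^\top X$ must be normalized, a step left
implicit in \cite{GG}. We map their range affinely onto $[0,1]$:
\[
  u_v(x)=\frac12+\frac1{|v|_1}\sum_{i=1}^dv_i\Big(x_i-\frac12\Big),\qquad
  A_{m,v}=\big\{(t,x)\mapsto a(t,u_v(x)):a\in A_m\big\}.
\]

\begin{theorem}[{\cite[Theorem~6]{GG}}]\label{thm:main}
  Under Assumption~\ref{ass}, let $\hat\alpha_n$ be built on the sieves
  $A_m$, $m\in\mathcal M_n^{d+1}$, together with the sieves $A_{m,v}$,
  $m\in\mathcal M_n^2$, $v\in S_\Delta$.
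  \begin{enumerate}
  \item[(i)] Suppose that $\alpha_0(t,x)=\beta_0(t,v_0^\top x)$ with
    $v_0\in S_+$. Suppose that on $[0,1]\times v_0^\top[0,1]^d$ the link
    $\beta_0$ is $c_0$-Lipschitz in its second variable and
    $|\beta_0|_{\bs s}<\infty$, where $1<s_i\le l_i$ for $i=1,2$. Then
    \[
      \E\norm{\hat\alpha_n-\alpha_0}^2\le c\,n^{-2\bar s/(2\bar s+2)} .
    \]
    For a given basis, $c$ depends only on $b$, $T$, $\bs s$, $d$,
    $\norm{f_X}_\infty$, $|\beta_0|_{\bs s}$ and $c_0$.
  \item[(ii)] With or without a single index, the bound of
    Theorem~\ref{thm:np} holds for this estimator under the same
    conditions on $\alpha_0$.
  \end{enumerate}
\end{theorem}

The positive lower bound on $\beta_0$ and the identifiability conditions
assumed in \cite{GG} are not needed.

\section{Proofs}\label{sec:proofs}

\subsection*{Proof of Lemma~\ref{lem:exp}}

Let $f=\alpha-\beta$ and $h=-u/\kappa$. Integrals run over $t\in[0,1]$,
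with functions evaluated at $(t,X)$. Write
\[
  \xi=\ell_\alpha-\ell_\beta=U-2\int f\,dM,\quad
  U=\int f(\alpha+\beta-2\alpha_0)Y\,dt,\quad Q=\int f^2Y\,dt .
\]
Then $\E\xi=\E U$, $\E Q=\norm f^2$, $|U|\le4B\sqrt Q$ and
$\sqrt Q\le2B$. Since $|4hf|\le1$, the supermartingale inequality
\eqref{eq:super} gives
\[
  \E\exp\Big(-4h\int f\,dM-16Bh^2Q\Big)\le1 .
\]
By Cauchy--Schwarz, $\E e^{h\xi}\le(\E e^G)^{1/2}$ with
$G=2hU+16Bh^2Q$. Now $|G|\le9B|h|\sqrt Q\le1$, so $e^G\le1+G+G^2$ and
\[
  \log\E e^{h\xi}\le\tfrac12(\E G+\E G^2)
  \le h\,\E\xi+\tfrac12(16B+81B^2)h^2\norm f^2
  \le h\,\E\xi+\kappa h^2\norm f^2 .
\]
Adding this bound over the $n$ independent observations proves the
lemma. \qed

\subsection*{Proof of Theorem~\ref{thm:erm}}

The loss is continuous in $\alpha$ for the uniform norm, so we may
replace $A$ by its closure, which is compact. Let $\alpha_*$ minimize
$P\ell_\alpha$ on $A$, and put
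\[
  F(\alpha)=\frac n{4\kappa}P(\ell_\alpha-\ell_{\alpha_*}),\qquad
  F_n(\alpha)=\frac n{4\kappa}P_n(\ell_\alpha-\ell_{\alpha_*}).
\]
In the expansion
\begin{equation}\label{eq:expand}
  P(\ell_\alpha-\ell_{\alpha_*})=\norm{\alpha-\alpha_*}^2
  +2\langle\alpha-\alpha_*,\alpha_*-\alpha_0\rangle ,
\end{equation}
the last term is affine in $\alpha$. It is nonnegative on $A$, because
$A$ is convex and $\alpha_*$ is a minimizer. Lemma~\ref{lem:exp} with
$u=\pm1/4$ therefore gives $\E e^{\pm(F-F_n)-F/4}\le1$ at every point
of $A$.

Let $d\alpha$ be Lebesgue measure on the affine hull of $A$, and let
$\pi=I^{-1}e^{-F/2}d\alpha$ be normalized to a probability on $A$. This
measure is not random, so by Fubini's theorem the variables
\[
  Z_\pm=\int_Ae^{\pm(F-F_n)-F/4}\,d\pi
\]
satisfy $\E Z_\pm\le1$.

Now fix the sample and shrink $A$ towards $\bar\alpha$. For $\alpha\in A$
the point $\alpha'=\frac34\bar\alpha+\frac14\alpha$ lies in $A$, and
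\begin{equation}\label{eq:shrink}
  F_n(\alpha')\le\tfrac34F_n(\bar\alpha)+\tfrac14F_n(\alpha),\qquad
  F(\alpha')\ge\tfrac12F(\bar\alpha)-\tfrac12F(\alpha).
\end{equation}
The first inequality is convexity. The second holds for each term of
\eqref{eq:expand}: for the affine term because it is nonnegative, and for
the quadratic term because
\[
  \norm{\tfrac34f+\tfrac14g}^2
  =\tfrac12\norm f^2-\tfrac12\norm g^2+\tfrac1{16}\norm{f+3g}^2 .
\]
Restrict the integral $Z_+=I^{-1}\int_Ae^{F/4-F_n}d\alpha$ to the image
of the map $\alpha\mapsto\alpha'$, whose Jacobian is at least $4^{-D}$.
By \eqref{eq:shrink},
\[
  Z_+\ge\frac{4^{-D}}I\int_Ae^{F(\alpha')/4-F_n(\alpha')}\,d\alpha
  \ge4^{-D}e^{F(\bar\alpha)/8-3F_n(\bar\alpha)/4}
  \int_Ae^{3F/8-F_n/4}\,d\pi .
\]
Since $F\ge0$, the last integral is at least
$\int_A(e^{F_n-5F/4})^{-1/4}d\pi$, which is at least $Z_-^{-1/4}$ by
Jensen's inequality. Taking logarithms,
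\[
  F(\bar\alpha)\le6F_n(\bar\alpha)+8D\log4+8\log Z_++2\log Z_- .
\]
Multiply by $4\kappa/n$ and use
$P_n(\ell_{\bar\alpha}-\ell_{\alpha_*})\le\rho$ to get
\[
  \norm{\bar\alpha-\alpha_0}^2-\norm{\alpha_*-\alpha_0}^2
  \le6\rho+\frac\kappa n\big(45D+32\log Z_++8\log Z_-\big).
\]
Each $\log Z_\pm$ has nonpositive mean, and exceeds $x$ with probability
at most $e^{-x}$. Both claims follow. \qed

\subsection*{Proof of Theorem~\ref{thm:agg}}

The outline is the usual one, also followed in \cite{GG};
Lemma~\ref{lem:exp} bounds the remainder at once. Put
$R(\alpha)=\norm{\alpha-\alpha_0}^2$,
$R_n(\alpha)=P_n(\ell_\alpha-\ell_{\alpha_0})$,
$u=\epsilon/(1+\epsilon)$ and
\[
  S=\max_\lambda\big[(1-u)R(\alpha_\lambda)-R_n(\alpha_\lambda)\big].
\]
Summing Lemma~\ref{lem:exp} over the dictionary, with $\beta=\alpha_0$,
gives $\E e^{nuS/\kappa}\le|\mathcal L|$. Hence
$\E S\le\kappa\log|\mathcal L|/(nu)$.

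Let $\lambda_*$ minimize $R(\alpha_\lambda)$. Keeping only the term
$\lambda_*$ in the denominator of \eqref{eq:agg} shows that
$R_n(\alpha_\lambda)\le R_n(\alpha_{\lambda_*})
+(T/n)\log(1/\theta_\lambda)$. The entropy of $\theta$ is at most
$\log|\mathcal L|$ and $R$ is convex, so
\[
  (1-u)R(\hat\alpha)\le S+\sum_\lambda\theta_\lambda R_n(\alpha_\lambda)
  \le S+R_n(\alpha_{\lambda_*})+\frac{T\log|\mathcal L|}n .
\]
Take expectations and multiply by $1+\epsilon$. \qed

\subsection*{Proof of Theorems~\ref{thm:np} and~\ref{thm:main}}

Take $B=\max(1,b)$. The sieves are convex, and their number is at most
polynomial in $n$. Apply Theorem~\ref{thm:agg} with $\epsilon=1$,
conditionally on the first half of the sample, and then
Theorem~\ref{thm:erm}. For every $\alpha$ in a sieve $A_m$ or $A_{m,v}$
of the collection, this gives
\begin{equation}\label{eq:oracle}
  \E\norm{\hat\alpha_n-\alpha_0}^2\le2\norm{\alpha-\alpha_0}^2
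  +c\,\frac{\dim V_m+\log n}n .
\end{equation}

In the nonparametric cases, let $p=d+1$ and $f=\alpha_0$. In the
single-index case, let $p=2$ and define $f$ on $[0,1]^2$ by
$f(t,u_{v_0}(x))=\alpha_0(t,x)$. This is $\beta_0$ with its second
variable rescaled by $|v_0|_1\in[1,\sqrt d]$, so
$|f|_{\bs s}\le c|\beta_0|_{\bs s}$. In all cases $0\le f\le b$ and
$s_i>p/2$. Thus $\sigma=\sum_i1/s_i<2$, and the claimed rate is
$n^{-2/(2+\sigma)}$.

Let $j=\lfloor(\log_2n)/(2+\sigma)\rfloor$ and
$m_i=\lfloor j/s_i\rfloor$. Since $\norm{\hat\alpha_n-\alpha_0}\le2b$, we
may assume that $n$ is large. Then $m\in\mathcal M_n^p$, because
$2^{m_i}\le n^{1/(2s_i)}\le n^{1/p}$. Also $\dim V_m\le c2^{j\sigma}$,
and Lemma~\ref{lem:approx} provides $a\in A_m$ with
$\norm{a-f}_2\le c2^{-j}$.

In the nonparametric cases take $\alpha=a$, so that
$\norm{\alpha-\alpha_0}^2\le\norm{f_X}_\infty\norm{a-f}_2^2$.

In the single-index case, choose $v\in S_\Delta$ with
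$|v-v_0|_2\le\Delta$ and take $\alpha(t,x)=a(t,u_v(x))$. Some coefficient
of $u_v$ has modulus at least $1/d$. Integrating first in that coordinate
shows that $u_v(X)$ has a density bounded by $d\norm{f_X}_\infty$.
Moreover $|u_v-u_{v_0}|\le|v-v_0|_1/|v_0|_1$ on $[0,1]^d$, and $f$ is
$c_0|v_0|_1$-Lipschitz in its second variable. Comparing both $\alpha$
and $\alpha_0$ with $f(t,u_v(x))$ gives
\[
  \norm{\alpha-\alpha_0}\le(d\norm{f_X}_\infty)^{1/2}\norm{a-f}_2
  +c_0\sqrt d\,\Delta .
\]

In every case, the right side of \eqref{eq:oracle} is at most
\[
  c\Big(2^{-2j}+\frac{2^{j\sigma}+\log n}n\Big)\le c\,n^{-2/(2+\sigma)} ,
\]
as claimed. \qed

\appendix
\section{Appendix}

\subsection{Some tools from approximation theory}

Write $|m|=\sum_im_i$ and $d_m(z,y)=\max_i2^{m_i}|z_i-y_i|$. We use the
following properties of the spaces $V_m$. They are immediate for
piecewise polynomials, and are part of the construction in \cite{CDV} for
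wavelets.
\begin{itemize}
\item The spaces increase with $m$, and $\dim V_m\le c2^{|m|}$. The $i$th
  factor contains the polynomials of degree less than $r_i$.
\item Elements of $V_m$ are continuous on each cell of the dyadic grid,
  so a bound by a constant that holds almost everywhere holds everywhere.
\item $V_m$ has a localized orthonormal basis. Consequently the
  orthogonal projection $\Pi_m$ of $L^2[0,1]^p$ onto $V_m$ has a kernel
  satisfying, for some $C$ independent of $m$,
  \begin{equation}\label{eq:kernel}
    |K_m(z,y)|\le C2^{|m|}\mathbf 1\{d_m(z,y)\le C\}.
  \end{equation}
  The same is true of each univariate factor.
\end{itemize}
They imply the classical Jackson estimate
\begin{equation}\label{eq:jackson}
  \norm{f-\Pi_mf}_2\le c\,|f|_{\bs s}\sum_i2^{-m_is_i}.
\end{equation}
To recall why, Whitney's theorem in its averaged form
\cite[Chapter~6]{DL} states that on an interval $J$,
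\[
  \inf_{\deg q<r}\int_J|g-q|^2\le\frac{c_r}{|J|}\int_0^{|J|}
  \int_{\{t:\ t,\,t+rh\in J\}}|\Delta_h^rg(t)|^2\,dt\,dh .
\]
Apply it on the $C2^{-m_i}$-neighbourhood of each dyadic interval of
length $2^{-m_i}$, sum, and integrate over the other variables. The
projection $\Pi^{(i)}$ in the $i$th variable is local and reproduces
polynomials of degree less than $r_i$, so
$\norm{f-\Pi^{(i)}f}_2^2\le
c2^{m_i}\int_0^{c2^{-m_i}}\norm{\Delta^{r_i}_{he_i}f}_2^2\,dh$.
Finally $\norm{f-\Pi_mf}_2\le\sum_i\norm{f-\Pi^{(i)}f}_2$.

The function $\Pi_mf$ may exceed $b$, and then it is not in $A_m$. We
correct it by subtracting a majorant of the error, as is customary in
one-sided approximation \cite{SP}. The majorant is a variant of Peetre's
maximal function.

\begin{lemma}\label{lem:approx}
  Let $0\le f\le b$, $|f|_{\bs s}<\infty$ and $\sigma=\sum_i1/s_i<2$. Put
  $m(j)=(\lfloor j/s_i\rfloor)_{i\le p}$. For every $j\ge j_0$ there is
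  $a\in A_{m(j)}$ with $\norm{a-f}_2\le c2^{-j}$. The constants $j_0$ and
  $c$ depend only on $b$, $\bs s$, $|f|_{\bs s}$ and the basis.
\end{lemma}

\begin{proof}
  Abbreviate the index $m(j)$ to $j$, and note that
  $2^{|m(j)|}\asymp2^{j\sigma}$. By \eqref{eq:jackson}, the functions
  $g_k=\Pi_kf-\Pi_{k-1}f$ satisfy $\norm{g_k}_2\le c2^{-k}$, and
  $f-\Pi_jf=\sum_{k>j}g_k$ in $L^2$. For $\eta\in(0,1]$ define
  \[
    W(z)=C_1\sum_{k>j}2^{k\sigma/2}
    \Big(\int e^{-2\eta d_j(z,y)}g_k(y)^2\,dy\Big)^{1/2}.
  \]
  We have $g_k=\Pi_kg_k$ and $d_j\le d_k$. So by \eqref{eq:kernel} and
  Cauchy--Schwarz, the $k$th term dominates $|g_k(z)|$ if $C_1$ is large
  enough. Thus $|f-\Pi_jf|\le W$ almost everywhere. Since $\sigma<2$,
  \[
    \norm W_\infty\le c\sum_{k>j}2^{k\sigma/2-k}\le c2^{-j(1-\sigma/2)},
    \qquad
    \norm W_2\le c_\eta\sum_{k>j}2^{(k-j)\sigma/2-k}\le c_\eta2^{-j},
  \]
  where the second bound uses
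  $\int e^{-2\eta d_j(z,y)}dz\le c_\eta2^{-j\sigma}$.

  The triangle inequality gives $W(y)\le e^{\eta d_j(z,y)}W(z)$ for all
  $y,z$. As $\Pi_j$ reproduces constants, \eqref{eq:kernel} yields
  \[
    |\Pi_jW-W|\le C(2C)^p(e^{\eta C}-1)\,W\le W/2
  \]
  once $\eta$ is fixed small enough. Then $a=\Pi_j(f-2W)$ satisfies
  $f-4W\le a\le f$ almost everywhere. Hence $\norm{a-f}_2\le c2^{-j}$,
  and $\norm a_\infty\le b$ as soon as $4\norm W_\infty\le b$.
\end{proof}

\subsection{A tool from stochastic calculus}

Let $g$ be predictable with $|g|\le1$. The process
$\exp(\int_0^tg\,dN-\int_0^t(e^g-1)\,d\Lambda)$ is the stochastic
exponential of $\int_0^t(e^g-1)\,dM$ \cite[Theorem~I.4.61]{JS}. It is a
nonnegative local martingale starting at one, so its mean is at most one.
Since $e^g-1-g\le g^2$,
\begin{equation}\label{eq:super}
  \E\exp\Big(\int_0^1g\,dM-\int_0^1g^2\,d\Lambda\Big)\le1 .
\end{equation}

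\subsection{The endpoint for wavelets}

This subsection justifies Remark~\ref{rem:order}. It plays no part in the
proofs above. Take $d=1$, $X$ uniform, $Y\equiv1$, and $N$ conditionally
Poisson with intensity
\[
  \alpha_0(t,x)=1+w(t)+w(x)\in[\tfrac13,\tfrac53],\qquad
  w(t)=\sum_{k\ge1}4^{-k}\cos(2^{k+1}\pi t).
\]
Then $\norm\cdot=\norm\cdot_2$. Use wavelets with exactly two vanishing
moments, and take $b\ge1+\sup_m\norm{\Pi_m\alpha_0}_\infty$, which is
finite by \eqref{eq:kernel}. For $\bs s=(2,2)$ the rate in
Theorem~\ref{thm:np} is $n^{-2/3}$.

\begin{proposition}\label{prop:counter}
  The seminorm of $\alpha_0$ for $\bs s=(2,2)$ is finite when computed
  with third differences. Yet the estimator of Theorem~\ref{thm:np}
  satisfies $\E\norm{\hat\alpha_n-\alpha_0}^2\ge cn^{-2/3}(\log n)^{1/3}$
  for large $n$.
\end{proposition}

\begin{proof}
  \emph{Bias.} The sum $w_j$ of the first $j$ terms of $w$ satisfies
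  \[
    \norm{w-w_j}_\infty\le4^{-j},\quad\norm{w_j'''}_\infty\le c2^j,\quad
    \norm{w_j''}_\infty\le cj,\quad\norm{w_j''}_2^2\asymp j .
  \]
  Taking $2^{-j}\asymp h$ gives $|\Delta_h^3w|\le ch^2$, which is the
  first claim. By Taylor's formula, the interior wavelet coefficients of
  $w$ are
  \[
    \int w\psi_{jk}=2^{-5j/2}\big(\gamma w_j''(t)+O(1)\big)
    \quad\text{for }t\in[k2^{-j},(k+1)2^{-j}],
  \]
  where $\gamma=\frac12\int y^2\psi(y)\,dy\ne0$. The boundedly many edge
  coefficients are $O(j2^{-5j/2})$. So for large $j$ the squared
  coefficients of level $j$ have a sum of order $j16^{-j}$, and
  \[
    e_m:=\norm{\alpha_0-\Pi_m\alpha_0}^2\asymp m_116^{-m_1}+m_216^{-m_2}.
  \]
  Choose $J$ with $64^J\asymp n\log n$, and put $\delta=4^J/n$. Then
  $\delta\asymp e_{(J,J)}\asymp n^{-2/3}(\log n)^{1/3}$.

  \emph{Weights.} Let $\bar\alpha_m$ be the ERM over $A_m$. Define $R$
  and $R_n$ as in the proof of Theorem~\ref{thm:agg}, using the second
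  half of the sample. By Theorem~\ref{thm:erm}, and by
  Lemma~\ref{lem:exp} with $u=-1$ and $u=1/2$, with probability at least
  $3/4$,
  \[
    R_n(\bar\alpha_{(J,J)})\le c\delta\quad\text{and}\quad
    R_n(\bar\alpha_m)\ge\tfrac12R(\bar\alpha_m)-\frac{c\log n}n
    \ \text{ for all }m .
  \]
  Call $m$ \emph{good} if $R(\bar\alpha_m)\le L\delta$. Fix $L$ so large
  that, on this event, every other $m$ has weight at most
  $e^{-n\delta/T}$.

  \emph{Variance.} An index $m$ can be good only if $e_m\le L\delta$,
  which forces $m_1,m_2\ge J-c$. Fix such an $m$ and let $D=\dim V_m$, so
  that $\delta\le cD/n$ and $D\le cn$. On the first half of the sample,
  put
  \[
    \nu(f)=\frac1n\sum_i\int_0^1f(t,X_i)\,dM^i(t),\qquad
    \norm f_n^2=\frac1n\sum_i\int_0^1f(t,X_i)^2\,dt .
  \]
  Let $(\phi_k)$ be the orthonormal basis of scaling functions of $V_m$,
  for which $\sum_k|\phi_k|\le c\sqrt D$. Put $\xi_k=\sqrt n\,\nu(\phi_k)$.
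  The Poisson moment formulas give $\E\xi_k^2\asymp1$ and
  $\E\xi_k^4\le c(1+D/n)\le c$. By H\"older's inequality,
  $\E|\xi_k|\ge2c_1$ for some $c_1>0$. Removing observation $i$ changes
  $\sum_k|\xi_k|$ by at most $c\sqrt{D/n}\,(N^i(1)+2)$, so the
  Efron--Stein inequality bounds its variance by $cD$. Hence
  $\sum_k|\xi_k|\ge c_1D$ with probability at least $1-c/D$.

  Put $a=\Pi_m\alpha_0$ and
  $g=\tau n^{-1/2}\sum_k\operatorname{sign}(\xi_k)\phi_k$. For a small
  constant $\tau$ we have $a+g\in A_m$, and on the last event
  $2\nu(g)-2\norm g_\infty^2\ge\tau c_1D/n$. Compare the empirical risks
  of $\bar\alpha_m$ and $a+g$, using
  $P_n(\ell_\alpha-\ell_{\alpha_0})=\norm{\alpha-\alpha_0}_n^2
  -2\nu(\alpha-\alpha_0)$. This gives
  \[
    \tau c_1D/n\le2\nu(\bar\alpha_m-a)+2\norm{a-\alpha_0}_n^2+1/n .
  \]
  If $m$ is good, then
  $\nu(\bar\alpha_m-a)\le(L\delta\sum_k\xi_k^2/n)^{1/2}$. After this
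  substitution the right side has mean at most $c\sqrt{\delta D/n}$. By
  Markov's inequality, $m$ is good with probability at most
  \[
    c/D+c\sqrt{n\delta/D}\le c\,2^{J-(m_1+m_2)/2}.
  \]
  The sum of these bounds over $m_1,m_2\ge J-c$ with $\max_im_i>J+H$ is
  at most $c2^{-H/2}$, which is below $1/4$ for a large constant $H$.

  With probability at least $1/2$, therefore, $\hat\alpha_n$ lies within
  $b|\mathcal M_n^2|e^{-n\delta/T}=o(\sqrt\delta)$ of $V_{(J+H,J+H)}$.
  The distance from $\alpha_0$ to this space is of order $\sqrt\delta$,
  which proves the lower bound.
\end{proof}

\end{document}
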